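\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\rd{\mathrm{d}}
\def\bu{\boldsymbol{u}}
\def\bx{\boldsymbol{x}}
\def\bn{\boldsymbol{n}}
\def\be{\boldsymbol{e}}
\def\bnabla{\boldsymbol{\nabla}}
\def\bcdot{\boldsymbol{\cdot}}
\def\bzero{\boldsymbol{0}}
\def\eps{\varepsilon}

\begin{document}

\title{An elementary classification of the planar stationary Navier-Stokes
flows that are scale-invariant up to a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary Navier-Stokes flows in $\mathbb{R}^{2}\setminus\{\bzero\}$
that are scale-invariant up to a rotation were classified by Guillod and
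Wittwer with the help of elliptic integrals. We give a short and complete
proof of their theorem which requires only calculus and the Cauchy-Lipschitz
theorem. The profile of each flow is an affine function of the height of a
rotating pendulum. Prescribing the period and the flux leaves one scalar
equation, and its unique solvability follows from the convexity of
$x^{-1/2}$ and the concavity of $x^{1/2}$.
\end{abstract}
\noindent\textit{\small Keywords:}{\small{} Navier-Stokes equations, Exact
solutions, Jeffery-Hamel flows, Spirals, Convexity}\\
\textit{\small MSC class:}{\small{} 76D05, 76D03, 35Q30, 34C25}

\section{Introduction}

This note concerns smooth solutions in $\mathbb{R}^{2}\setminus\{\bzero\}$ of
the stationary Navier-Stokes system
\begin{align}
\Delta\bu-\bnabla p & =\bu\bcdot\bnabla\bu\,, & \bnabla\bcdot\bu & =0\,, &
\lim_{|\bx|\to\infty}\bu & =\bzero\,.\label{eq:ns}
\end{align}
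Such a solution has the same outward flux $\Phi=\int_{\gamma}\bu\bcdot\bn$
through every circle $\gamma$ centered at the origin. Rotations and the
scalings $\bu(\bx)\mapsto\lambda\bu(\lambda\bx)$ map solutions to solutions.
The flows fixed by all scalings go back to \citet{Jeffery} and \citet{Hamel};
see \citet[\S5]{Sverak} for a modern account. In polar coordinates
$(r,\theta)$, they consist of the fields
\begin{equation}
\bu_{\Phi,0}=\frac{\Phi}{2\pi r}\be_{r}+\frac{\nu}{r}\be_{\theta}\,,
\qquad\nu\in\mathbb{R}\,,\label{eq:hamel}
\end{equation}
and of purely radial flows whose profile oscillates with $\theta$.

\citet{GW} enlarged this class by allowing each scaling to be compensated by
a rotation. They call $\bu$ scale-invariant up to a rotation if
\begin{equation}
\lambda\bu(\lambda\bx)=\mathbf{R}_{\lambda}^{-1}\bu(\mathbf{R}_{\lambda}\bx)
\qquad\text{for all }\lambda>0\,,\label{eq:symmetry}
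\end{equation}
where $\mathbf{R}_{\lambda}$ is the rotation $\theta\mapsto\theta-R(\lambda)$
and $R$ is continuously differentiable. Our purpose is to give a simple proof
of their classification, which reads as follows.

\begin{thm}[Guillod and Wittwer]\label{thm:main}
Let $n\in\mathbb{N}^{*}$ and $\Phi,a\in\mathbb{R}$ be such that
\begin{equation}
\sigma:=\frac{4+\Phi/\pi}{1+a^{2}}\leq n^{2}\,.\label{eq:cond}
\end{equation}
There is a $\frac{2\pi}{n}$-periodic function $\varphi$, depending only on
$n$, $\Phi$ and $a$, such that for each $\theta_{0}\in\mathbb{R}$ the field
\begin{equation}
\bu_{n,\Phi,a}=\frac{1}{r}\Bigl[-\varphi(z)\,\be_{r}
+a\bigl(\varphi(z)-4\bigr)\be_{\theta}\Bigr]\,,\qquad
z=\theta_{0}+\theta+a\log r\,,\label{eq:u-new}
\end{equation}
solves \eqref{eq:ns} with the pressure \eqref{eq:p}, where $\mu=-4a$. This
solution has flux $\Phi$ and satisfies \eqref{eq:symmetry} with
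$R(\lambda)=-a\log\lambda$. The function $\varphi$ has minimal period
$\frac{2\pi}{n}$ if $\sigma<n^{2}$, and is constant if $\sigma=n^{2}$.

Conversely, a solution of \eqref{eq:ns} that satisfies \eqref{eq:symmetry}
for some continuously differentiable $R$ is either a field \eqref{eq:hamel},
or a field $\bu_{n,\Phi,a}$ with $\sigma<n^{2}$ and some $\theta_{0}$.
\end{thm}

\begin{rem}
The proof uses the regularity of $R$ only through the existence of $R'(1)$.
\end{rem}

\begin{rem}
The converse contains a uniqueness statement: $n$, $\Phi$ and $a$ determine
the oscillating profile up to a translation. This is the delicate part of the
theorem.
\end{rem}

Invariant flows are natural candidates for the far-field behavior of general
solutions, and their classification has been studied in several settings; see
\citet{Bang} for sectors and \citet{ShiZhang} for the symmetry
\eqref{eq:symmetry} in three dimensions. In the plane, the established method
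\citep{Hamel,Rosenhead,Sverak,GW} is to integrate the equation for $\varphi$
by quadrature, to discuss the roots of a cubic polynomial, and to express the
period and the flux by the complete elliptic integrals $K$ and $E$.
Theorem~\ref{thm:main} then rests on the monotonicity of
\begin{equation}
H(\alpha)=\bigl[(\alpha^{2}-2)K(\alpha)+3E(\alpha)\bigr]K(\alpha)\,,
\label{eq:H}
\end{equation}
which is stated without proof in the arXiv version of \citet{GW}.
\citet[Theorem 2]{Sverak}, who treats $a=\Phi=0$, proves an equivalent
monotonicity from the differentiation formulas for the elliptic integrals, a
two-sided bound on their quotient, and the sign of a quadratic polynomial in
this quotient. Two other routes are available. The equation for $\varphi$ also
governs the traveling waves of the Korteweg-de Vries equation, for which
\citet{BJK} obtain the local form of the monotonicity by solving a
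Picard-Fuchs system and applying Jensen's inequality. One may also identify
$4H/\pi^{2}$ with the Eisenstein series of weight two by Jacobi's inversion
theory \citep[Chapter 17]{Berndt}.

None of these tools is needed below. The reduction to an ordinary differential
equation is that of \citet{GW}, arranged so that one computation gives both
the equation and the pressure. We then exhibit a family of periodic solutions
and check by their Cauchy data that there are no others. The pendulum angle
used for this is classical: it is twice Jacobi's amplitude, and corresponds to
the trigonometric substitution of Hamel and \v{S}ver\'ak. The main
simplification, which we have not found in the literature, comes from
measuring the oscillation from its midpoint. The two integrals that occur are
then a convex and a concave function of one parameter, both stationary at
zero, and the monotonicity takes one line.

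Section~\ref{sec:reduction} derives the equation for the profile, and
Section~\ref{sec:resolution} solves it and concludes the proof.
Section~\ref{sec:discussion}, on which the proof does not depend, describes
the solutions and relates our formulas to \eqref{eq:H}.

\section{Reduction to an equation for the profile}\label{sec:reduction}

Put $s=\log r$, and write $\bu=r^{-1}(U_{r}\be_{r}+U_{\theta}\be_{\theta})$
and $U=(U_{r},U_{\theta})$. The symmetry \eqref{eq:symmetry} becomes
\[
U(s+\log\lambda,\theta)=U(s,\theta-R(\lambda))\,.
\]
In particular $U(s,\theta-R(1))=U(s,\theta)$, so differentiating at
$\lambda=1$ gives $\partial_{s}U=a\,\partial_{\theta}U$ with $a=-R'(1)$. Hence
$U$ is a $2\pi$-periodic function of $z=\theta+as$. Conversely, every such
function satisfies the symmetry with $R(\lambda)=-a\log\lambda$. Since
$r^{2}\,\bnabla\bcdot\bu=(aU_{r}+U_{\theta})'$, the invariant divergence-free
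fields are exactly
\begin{equation}
\bu=\frac{1}{r}\Bigl[-\varphi(z)\,\be_{r}
+\bigl(\mu+a\varphi(z)\bigr)\be_{\theta}\Bigr]\,,\label{eq:u}
\end{equation}
with $a,\mu\in\mathbb{R}$ and $\varphi$ smooth and $2\pi$-periodic. They tend
to zero at infinity, their flux is $\Phi=-\int_{0}^{2\pi}\varphi$, and their
vorticity is $\omega=b\,r^{-2}\varphi'$, where $b=1+a^{2}$.

Let $\perp$ denote the counterclockwise rotation by a right angle. As
$\Delta\bu=\bnabla^{\perp}\omega$ and
$\bu\bcdot\bnabla\bu=\frac{1}{2}\bnabla|\bu|^{2}+\omega\bu^{\perp}$, the
momentum equation says that $\bnabla^{\perp}\omega-\omega\bu^{\perp}$ is the
gradient of $p+\frac{1}{2}|\bu|^{2}$. For the field \eqref{eq:u},
\begin{align*}
\frac{1}{b}\bigl(\bnabla^{\perp}\omega-\omega\bu^{\perp}\bigr)
& =\frac{-\varphi''+\mu\varphi'+a\varphi\varphi'}{r^{3}}\,\be_{r}
+\frac{a\varphi''-2\varphi'+\varphi\varphi'}{r^{3}}\,\be_{\theta}\\
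& =\bnabla\biggl(\frac{a\varphi'-2\varphi+\frac{1}{2}\varphi^{2}}{r^{2}}\biggr)
+\frac{\varphi^{2}-4\varphi+(\mu+4a)\varphi'-b\varphi''}{r^{3}}\,\be_{r}\,.
\end{align*}
A field $r^{-3}G(z)\be_{r}$ has curl $-r^{-4}G'(z)$, and it is the gradient of
$-C/(2r^{2})$ if $G$ equals a constant $C$. Therefore \eqref{eq:u} solves
\eqref{eq:ns} if and only if
\begin{equation}
b\varphi''-(\mu+4a)\varphi'+4\varphi=\varphi^{2}-C\label{eq:ode}
\end{equation}
for some $C\in\mathbb{R}$. In that case the same identity gives the pressure,
up to an additive constant:
\begin{equation}
p=\frac{1}{r^{2}}\Bigl[ab\,\varphi'(z)-(2b+a\mu)\varphi(z)
-\tfrac{1}{2}\bigl(\mu^{2}+bC\bigr)\Bigr]\,.\label{eq:p}
\end{equation}

Multiplying \eqref{eq:ode} by $\varphi'$ and integrating over a period, we
find $(\mu+4a)\int_{0}^{2\pi}\varphi'^{2}=0$. So either $\varphi$ is constant,
and \eqref{eq:u} is of the form \eqref{eq:hamel}, or $\mu=-4a$, and
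\eqref{eq:u} is of the form \eqref{eq:u-new}. When $\mu=-4a$, the substitution
$\varphi=2-\frac{b}{2}f$ turns \eqref{eq:ode} into
\begin{equation}
f''+\tfrac{1}{2}f^{2}=c\,,\label{eq:f}
\end{equation}
where the constant $c=2(4+C)/b^{2}$ is free. The mean value of $f$ is
$(4+\Phi/\pi)/b$, which is the number $\sigma$ in \eqref{eq:cond}. It remains
to find the $2\pi$-periodic solutions of \eqref{eq:f} with a given mean.

\section{Resolution of the equation for the profile}\label{sec:resolution}

We begin with a family of solutions. For $0\leq k<m$, define $\chi$ and
$f_{m,k}$ on $\mathbb{R}$ by
\begin{align}
\chi' & =\sqrt{m+k\cos\chi}\,, & \chi(0) & =0\,, &
f_{m,k} & =m+3k\cos\chi\,.\label{eq:pendulum}
\end{align}
Then $\chi''=-\frac{k}{2}\sin\chi$, so $\chi$ is the angle of a rotating
pendulum, and
\[
f_{m,k}''=-3k\cos\chi\,(m+k\cos\chi)+\tfrac{3}{2}k^{2}\sin^{2}\chi
=\tfrac{1}{2}\bigl(m^{2}+3k^{2}\bigr)-\tfrac{1}{2}f_{m,k}^{2}\,.
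\]
Thus $f_{m,k}$ solves \eqref{eq:f} with $c=\frac{1}{2}(m^{2}+3k^{2})$.

Next we show that \emph{every nonconstant periodic solution $f$ of
\eqref{eq:f} is a translate of some $f_{m,k}$ with $0<k<m$.} Write the maximum
and the minimum of $f$ as $f_{\pm}=m\pm3k$, so that $k>0$. The energy
$\frac{1}{2}f'^{2}+\frac{1}{6}f^{3}-cf$ has the same value at both extrema,
whence
\[
c=\frac{f_{+}^{3}-f_{-}^{3}}{6(f_{+}-f_{-})}
=\tfrac{1}{2}\bigl(m^{2}+3k^{2}\bigr)\,.
\]
At a minimum point, $0\leq f''=c-\frac{1}{2}f_{-}^{2}=3k(m-k)$. Equality would
make $f_{-}$ an equilibrium of \eqref{eq:f}, and $f$ would be constant. Hence
$k<m$. After a maximum point of $f$ is translated to the origin, $f$ and
$f_{m,k}$ solve the same equation with the same Cauchy data $(m+3k,0)$, so they
coincide.

We now impose the period and the mean. Let $\eps=k/m\in[0,1)$ and
\begin{align*}
J(\eps) & =\frac{1}{2\pi}\int_{0}^{2\pi}\frac{\rd t}{\sqrt{1+\eps\cos t}}\,, &
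S(\eps) & =\frac{1}{2\pi}\int_{0}^{2\pi}\sqrt{1+\eps\cos t}\;\rd t\,.
\end{align*}
By \eqref{eq:pendulum}, the angle $\chi$ increases by $2\pi$ on every interval
of length $T=2\pi J(\eps)/\sqrt{m}$. So $T$ is a period of $f_{m,k}$. It is
the minimal one if $k>0$, because $f_{m,k}$ is then maximal only where
$\chi\in2\pi\mathbb{Z}$. The condition $T=\frac{2\pi}{n}$ reads
\begin{equation}
m=n^{2}J(\eps)^{2}\,.\label{eq:period}
\end{equation}
Moreover $f_{m,k}=3\chi'^{2}-2m$, and the change of variable $t=\chi(z)$ gives
$\int_{0}^{T}\chi'^{2}\,\rd z=2\pi\sqrt{m}\,S(\eps)$. Under \eqref{eq:period},
the mean of $f_{m,k}$ is therefore $3n\sqrt{m}\,S(\eps)-2m$, and it equals
$\sigma$ if and only if
\begin{equation}
h(\eps)=\frac{\sigma}{n^{2}}\,,\qquad\text{where}\quad h=3JS-2J^{2}\,.
\label{eq:mean}
\end{equation}

The last step is to see that \emph{$h$ is a decreasing bijection from $[0,1)$
onto $(-\infty,1]$.} We have $J(0)=S(0)=1$, and $J'(0)=S'(0)=0$ because the
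cosine has mean zero. Also $J''>0>S''$, because $x^{-1/2}$ has a positive and
$x^{1/2}$ a negative second derivative. On $(0,1)$ it follows that $J'>0>S'$
and $S<1<J$, and so
\[
h'=3JS'+(3S-4J)J'<0\,.
\]
Finally, $(1+\cos t)^{-1/2}$ is not integrable near $t=\pi$, so
$J(\eps)\to\infty$ as $\eps\to1$ by Fatou's lemma. Hence
$h\leq3J-2J^{2}\to-\infty$, while $h(0)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma\leq n^{2}$, then \eqref{eq:mean} has exactly one solution
$\eps\in[0,1)$, and $\eps=0$ if and only if $\sigma=n^{2}$. Define $m$ by
\eqref{eq:period}, and set $k=\eps m$ and $\varphi=2-\frac{b}{2}f_{m,k}$. The
function $f_{m,k}$ is a $\frac{2\pi}{n}$-periodic solution of \eqref{eq:f} with
mean $\sigma$. It is constant if $\eps=0$ and has minimal period
$\frac{2\pi}{n}$ otherwise, and the same holds for its translates. By
Section~\ref{sec:reduction}, the field \eqref{eq:u-new} solves \eqref{eq:ns}
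and has the stated pressure, flux and symmetry.

Conversely, take an invariant solution that is not of the form
\eqref{eq:hamel}. By Section~\ref{sec:reduction}, it is given by \eqref{eq:u}
with $\mu=-4a$ and $\varphi=2-\frac{b}{2}f$, where $f$ is a nonconstant
$2\pi$-periodic solution of \eqref{eq:f} with mean $\sigma$. The minimal period
of $f$ is $\frac{2\pi}{n}$ for some $n\in\mathbb{N}^{*}$, and $f$ is a
translate of some $f_{m,k}$ with $0<k<m$. So \eqref{eq:period} and
\eqref{eq:mean} hold with $\eps=k/m>0$. This forces $\sigma<n^{2}$, and shows
that $m$ and $k$ are the numbers chosen above. The solution is thus
$\bu_{n,\Phi,a}$ for some $\theta_{0}$.
\end{proof}

\section{Discussion of the profiles}\label{sec:discussion}

The proof yields the profile in the form
\[
\varphi=2-\tfrac{1}{2}(1+a^{2})\,n^{2}J(\eps)^{2}\,(1+3\eps\cos\chi)\,,\qquad
\chi'=nJ(\eps)\sqrt{1+\eps\cos\chi}\,,
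\]
with $\chi(0)=0$ and $\eps=h^{-1}(\sigma/n^{2})$. In particular, $\varphi$
depends continuously on $(\Phi,a)$ in the closed region \eqref{eq:cond}. Its
oscillation is $\max\varphi-\min\varphi=3(1+a^{2})n^{2}\eps J(\eps)^{2}$. For
fixed $n$ and $a$, this quantity decreases strictly from infinity to zero as
$\Phi$ increases from $-\infty$ to the critical flux
$\pi\bigl(n^{2}(1+a^{2})-4\bigr)$.

Near the critical flux, the binomial series gives
$J=1+\frac{3}{16}\eps^{2}+O(\eps^{4})$ and
$S=1-\frac{1}{16}\eps^{2}+O(\eps^{4})$, hence
$h=1-\frac{3}{8}\eps^{2}+O(\eps^{4})$. Setting $\delta=1-\sigma/n^{2}$, we
obtain, for fixed $n$ and bounded $a$ and $z$,
\[
\varphi(z)=-\frac{\Phi}{2\pi}-(1+a^{2})\,n^{2}\sqrt{6\delta}\,\cos(nz)
+O(\delta)\,.
\]
For $\Phi=0$, this recovers the expansions of \citet{GW} near $a=\sqrt{3}$ for
$n=1$ and near $a=0$ for $n=2$.

To compare with the elliptic formulation, put $\alpha^{2}=2\eps/(1+\eps)$.
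Then $1+\eps\cos t=(1+\eps)\bigl(1-\alpha^{2}\sin^{2}\frac{t}{2}\bigr)$, so
that
\begin{align*}
J(\eps) & =\frac{2K(\alpha)}{\pi\sqrt{1+\eps}}\,, &
S(\eps) & =\frac{2\sqrt{1+\eps}}{\pi}\,E(\alpha)\,, &
h(\eps) & =\frac{4}{\pi^{2}}H(\alpha)\,.
\end{align*}
The monotonicity of \eqref{eq:H} is therefore a by-product of
Section~\ref{sec:resolution}. It is hard to see in the variable $\alpha$
because $K$ and $E$ vary at order $\alpha^{2}$, whereas their contributions to
$H$ cancel up to order $\alpha^{4}$. The factor $\sqrt{1+\eps}$ removes this
cancellation, and the two terms of $h'$ then have the same sign.

\end{document}
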